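\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\bS}{\mathbb S}
\newcommand{\one}{\mathbf 1}\newcommand{\bx}{\boxtimes}
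\newcommand{\Mon}{\mathrm{Mon}_{\mathbb E_\infty}}
\newcommand{\Grp}{\mathrm{Grp}_{\mathbb E_\infty}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Prl}{\mathcal P\mathrm{r^L}}\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}\DeclareMathOperator{\const}{const}
\DeclareMathOperator*{\colim}{colim}

\title{Tensor products of group and spectrum objects without closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gepner, Groth and Nikolaus showed that pointed objects, commutative monoids, commutative groups and spectrum objects in a presentable closed symmetric monoidal $\infty$-category $\cC$ each carry a unique \emph{closed} symmetric monoidal structure making the free functor symmetric monoidal. We prove uniqueness among \emph{all} symmetric monoidal structures in two cases: for grouplike $\mathbb E_\infty$-spaces, and for $\Sp(\cC)$ under a mild condition on a countable product of copies of the unit. For arbitrary $\cC$, we show that a tensor product on $\Sp(\cC)$ making the free functor symmetric monoidal is always exact, and is the canonical one as soon as a single map is invertible.

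We also show that, for each of the four constructions, there is a $\cC$ for which closedness cannot be omitted. For pointed objects and for monoids this already happens in spaces.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A multiplicative infinite loop space machine turns semiring structures on spaces into ring structures on spectra. Gepner, Groth and Nikolaus \cite{GGN} derived such a machine from a uniqueness theorem for tensor products. Let $\cC$ be a presentable closed symmetric monoidal $\infty$-category. Their main result \cite[Theorem 5.1]{GGN} says that each $\infty$-category in the chain
\[
\cC_*\to\Mon(\cC)\to\Grp(\cC)\to\Sp(\cC)
\]
has a unique closed symmetric monoidal structure for which the free functor from $\cC$ is symmetric monoidal, and that the functors in the chain are then uniquely symmetric monoidal.

Closedness carries most of the weight in this statement. A closed tensor product preserves colimits, and is therefore determined by its values on free objects. The uniqueness theorems of Shipley \cite{Shi} and Lurie \cite[Corollary 4.8.2.19]{HA} for the smash product rest on the same assumption, as do the classification results of Foltz--Lair--Kelly \cite{FLK} and Hovey \cite{Hov} in ordinary algebra. The theorem of \cite{GGN} has since been carried over to $\infty$-operads \cite{Nik}, to higher semiadditivity \cite{Har,CSY} and to normed equivariant algebra \cite{HJS}. There too, uniqueness is asserted among structures compatible with the relevant limits or colimits.

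This paper asks whether the assumption is needed. Call a symmetric monoidal structure on one of the four $\infty$-categories \emph{admissible} if it comes with a symmetric monoidal structure on the free functor. Nothing else is required. An admissible tensor product is not assumed to be closed, exact, additive or accessible, or even to preserve the zero object. We write $\cS$ for the $\infty$-category of spaces.

\begin{thmintro}[Theorems \ref{thm:stable}, \ref{thm:groups}, \ref{thm:unstable} and \ref{thm:counter}]
Let $\cC$ be a presentable closed symmetric monoidal $\infty$-category, and let $R=\prod_\N\one$ be the countable power of the unit in $\Sp(\cC)$.
\begin{enumerate}
\item Every admissible structure $\bx$ on $\Sp(\cC)$ is exact in each variable. It is the canonical one if and only if the single map
\[
\textstyle\bigoplus_\N R\longrightarrow\big(\bigoplus_\N\one\big)\bx R
\]
is an equivalence. If $R$ lies in the thick subcategory generated by the suspension spectra, then the space of all admissible structures on $\Sp(\cC)$ is contractible.
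\item The space of all admissible structures on $\Grp(\cS)$ is contractible.
\item There are admissible structures that are not closed on $\cS_*$, on $\Mon(\cS)$, on $\Grp(\Set)$, and on $\Sp(\cC)$ for a suitable $\cC$.
\end{enumerate}
\end{thmintro}

Here is what this gives in particular cases.
\begin{enumerate}
\item For $\cC=\cS$, the case that underlies multiplicative infinite loop space theory, the answer is complete. Closedness is needed for the first two terms of the chain and is redundant for the last two. In particular, the smash product is the only symmetric monoidal structure on grouplike $\mathbb E_\infty$-spaces for which group completion is symmetric monoidal.
\item The condition on $R$ holds for presheaf $\infty$-categories with the cartesian product, for $\infty$-topoi that are locally of constant shape, for graded and filtered spaces, and for connective modules over a connective $\mathbb E_\infty$-ring (Example \ref{eg:main}). So in these cases the uniqueness statement of \cite{GGN} for $\Sp(\cC)$ holds without closedness.
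\item Since exactness is always automatic, one might expect the same of closedness on $\Sp(\cC)$. The last example in the theorem disproves this.
\end{enumerate}
We do not obtain an intrinsic description of all $\cC$ for which $\Grp(\cC)$ or $\Sp(\cC)$ has only one admissible structure.

The positive results rest on duality, since tensoring with a dualizable object preserves colimits whether or not the tensor product is closed. The objects $\one\oplus\one$ and $\Sigma\one$ are known to control additivity and stability: Garner--Sch\"appi \cite{GS} and Campion \cite{Cam} deduce exactness properties of a category from their dualizability, for tensor products that preserve finite coproducts or finite colimits. We argue in the opposite direction, using additivity or stability of the category to construct the duals. To reach infinite sums we dualize all the objects $\Sigma^{-n}\one$ at once, which is where $R$ enters.

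Commutative groups have no negative spheres, so part (ii) needs another argument. Its main input is a rigidity statement in linear algebra: countable free abelian groups can act additively on vector spaces only by direct sums.

The stable counterexample starts from the solid tensor product of Clausen and Scholze \cite{CS}. On the opposite category, this product preserves products instead of sums. We place that category at infinity in an $\infty$-category of towers, where the suspension spectra generate it but do not detect its tensor product.

\medskip\noindent
\textbf{Organization of the paper.}
Section \ref{sec:adm} introduces the comparison maps used throughout. Section \ref{sec:stable} treats spectrum objects. Section \ref{sec:vect} contains the linear algebra, which Section \ref{sec:groups} applies to $\Grp(\cS)$. The counterexamples occupy Sections \ref{sec:unstable} and \ref{sec:counter}.

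\medskip\noindent
\textbf{Conventions.}
We follow \cite{HTT} and the 2017 version of \cite{HA}. The sphere spectrum is $\bS$, and we identify $\Grp(\cS)$ with the $\infty$-category $\Sp_{\ge0}$ of connective spectra. Countable sets may be finite. An object often stands for its identity map, and associativity and unit constraints are suppressed.

\section{Admissible structures and assembly maps}\label{sec:adm}

Fix a presentable closed symmetric monoidal $\infty$-category $\cC$. Let $\cD$ be one of $\cC_*$, $\Mon(\cC)$, $\Grp(\cC)$ and $\Sp(\cC)$, and let $F\colon\cC\to\cD$ be the free functor.

\begin{defn}
An \emph{admissible structure} on $\cD$ is a symmetric monoidal structure $\bx$ on $\cD$ together with a symmetric monoidal structure on $F$. The \emph{space of admissible structures} is the fiber over $F$ of the forgetful map from symmetric monoidal $\infty$-categories under $\cC$ to $\infty$-categories under $\cC$.
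\end{defn}

Since $\cD$ is presentable, $\bx$ is closed if and only if it preserves colimits in each variable. We use two facts from \cite[Propositions 3.8 and 3.9, Theorem 5.1]{GGN}. First, the closed admissible structures form a contractible space, whose points we call \emph{canonical}. Thus the space of all admissible structures is contractible precisely when each of them is closed. Second, restriction along $F$ is an equivalence $\Fun^{\mathrm L}(\cD,\cD)\to\Fun^{\mathrm L}(\cC,\cD)$. So a natural transformation between colimit-preserving endofunctors of $\cD$ is an equivalence if it is one on the objects $Fc$.

For the rest of this section, $\cD$ is $\Grp(\cC)$ or $\Sp(\cC)$, and $\bx$ is admissible with unit $\one$. Every diagram $(X_i)$ and object $Y$ have an \emph{assembly map}
\[
\colim(X_i\bx Y)\longrightarrow(\colim X_i)\bx Y .
\]
It is an equivalence if $Y=Fc$ and the diagram lifts to $\cC$, because $F$ is symmetric monoidal and preserves colimits.

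\begin{lem}\label{lem:zero}
For every $X$ we have $0\bx X\simeq0$.
\end{lem}
\begin{proof}
As $0$ is a retract of $\one$, the functor $0\bx-$ is a retract of the identity. It therefore preserves colimits, and it vanishes on each $Fc$.
\end{proof}

Write $[X,Y]_n=\pi_n\Map(X,Y)$, based at the zero map. By Lemma \ref{lem:zero}, the functors $X\bx-$ and $-\bx X$ act on these groups. For $f\in[X,X']_m$ and $g\in[Y,Y']_n$, the functoriality of $\bx$ gives the \emph{interchange rule}
\[
(f\bx Y')(X\bx g)=(-1)^{mn}(X'\bx g)(f\bx Y).
\]

For a set $I$ put $V_I=\bigoplus_I\one$, with inclusions $e_i$ and projections $p_i$. Put $E=\Sigma\one$, and let $a\in[\one,E]_1$ be the tautological loop. The assembly maps for these two colimits are
\[
\alpha_{I,X}\colon\textstyle\bigoplus_IX\to V_I\bx X\qquad\text{and}\qquad\sigma_X\colon\Sigma X\to E\bx X .
\]
The components of $\alpha_{I,X}$ are the maps $e_i\bx X$, and $\sigma_X$ corresponds to $a\bx X\in[X,E\bx X]_1$.

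\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The maps $\alpha_{I,Fc}$ and $\sigma_{Fc}$ are equivalences for all $c\in\cC$.
\item If $\alpha_{I,X}$ is an equivalence for all $X$, then $\bx$ preserves $I$-indexed sums in each variable.
\item Suppose that $\cD$ is $\Sp(\cC)$ or $\Sp_{\ge0}$. If $\sigma_X$ is an equivalence for all $X$, then $\bx$ preserves finite colimits in each variable.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The constant $I$-indexed family $\one$ lifts to $\cC$. So does the span of fold maps $\one\leftarrow\one\oplus\one\to\one$, which has the span $0\leftarrow\one\to0$ as a retract. Assembly maps are natural in the diagram.

(ii) A family $(X_i)$ is a retract of the constant family with value $X=\bigoplus X_i$. The assembly map of the latter, followed by the equivalence $\alpha_{I,X}\bx Y$, is $\alpha_{I,X\bx Y}$.

(iii) The assembly map $\Sigma(X\bx Y)\to(\Sigma X)\bx Y$, followed by $\sigma_X\bx Y$, corresponds to $a\bx X\bx Y$. This composite is therefore $\sigma_{X\bx Y}$, so $-\bx Y$ commutes with suspension. Regard $-\bx Y$ as a functor to a stable $\infty$-category, using $\Sp_{\ge0}\subseteq\Sp$ in the second case. A reduced functor $G$ for which each $GX\to\Omega G\Sigma X$ is an equivalence sends pushouts to pullbacks \cite[Proposition 1.4.2.13]{HA}. In a stable target these are pushouts.
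\end{proof}

\section{Spectrum objects}\label{sec:stable}

In this section $\bx$ is an admissible structure on $\Sp(\cC)$, and $F=\Sigma^\infty_+$. We begin with finite colimits.

\begin{prop}\label{prop:exact}
The functor $\bx$ is exact in each variable.
\end{prop}
\begin{proof}
Let $E'=\Omega\one$, with tautological loop $b\in[E',\one]_1$. By stability, composition with $a$ or with $b$, on either side, is a bijection that raises degree by one. So there are maps $\eta\colon\one\to E\bx E'$ and $\varepsilon\colon E'\bx E\to\one$ with
\[
\eta\,b=a\bx E',\qquad a\,\varepsilon=b\bx E .
\]
Consider the composites $t=(E\bx\varepsilon)(\eta\bx E)$ and $t'=(\varepsilon\bx E')(E'\bx\eta)$. Put $g=\varepsilon(E'\bx a)$ and $h=(E\bx b)\eta$. The interchange rule gives
\begin{align*}
t\,a\,b&=(E\bx g)\,\eta\,b=(E\bx g)(a\bx E')=\pm a\,g=\pm(b\bx E)(E'\bx a)=\pm a\,b,\\
a\,b\,t'&=a\,\varepsilon\,(E'\bx h)=(b\bx E)(E'\bx h)=\pm h\,b=\pm(E\bx b)(a\bx E')=\pm a\,b .
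\end{align*}
Hence $t$ and $t'$ are equivalences.

Now $\eta$ and $\varepsilon$ define natural maps in both directions between $\Map(X\bx E,Y)$ and $\Map(X,Y\bx E')$. Their two composites are induced by $t$ and $t'$, so both maps are equivalences. Thus tensoring with $E$ is a left adjoint, and $\sigma$ is a transformation between colimit-preserving functors. By Lemma \ref{lem:basic}(i) it is an equivalence, and Lemma \ref{lem:basic}(iii) applies.
\end{proof}

In particular the objects $\Sigma^n\one$ are invertible. Choose duality data
\[
\eta_n\colon\one\to\Sigma^n\one\bx\Sigma^{-n}\one,\qquad\varepsilon_n\colon\Sigma^{-n}\one\bx\Sigma^n\one\to\one .
\]
With $n$ ranging over $\N$, put
\[
\textstyle V=V_\N,\qquad R=\prod_n\one,\qquad P=\bigoplus_n\Sigma^{-n}\one,\qquad L=\bigoplus_n\Sigma^n\one .
\]
We write $i_n$ and $j_n$ for the inclusions into $P$ and $L$. Maps \emph{into} a tensor product such as $L\bx P$ are easy to produce. The next lemma produces one map \emph{out of} it.

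\begin{lem}\label{lem:pairing}
If $\alpha_{\N,R}$ is an equivalence, then there is a map $\varepsilon\colon P\bx L\to\one$ with $\varepsilon(i_n\bx j_n)=\varepsilon_n$ for all $n$.
\end{lem}
\begin{proof}
Let $q\colon P\bx L\to R$ be the map whose $n$th component is the tensor product of the $n$th projections, followed by $\varepsilon_n$. Define $d\colon P\to V\bx P$ by $d\,i_n=e_n\bx i_n$. By hypothesis there is a map $s\colon V\bx R\to\one$ such that $s(e_n\bx R)$ is the $n$th projection of $R$. Set
\[
\varepsilon=s\,(V\bx q)(d\bx L).
\]
Then $\varepsilon(i_n\bx j_n)=s(e_n\bx R)\,q\,(i_n\bx j_n)=\varepsilon_n$.
\end{proof}

\begin{lem}\label{lem:P}
Suppose that $\alpha_{\N,R}$ and $\alpha_{\N,T}$ are equivalences. Then the maps $i_n\bx T$ exhibit $P\bx T$ as the sum of the objects $\Sigma^{-n}\one\bx T$.
\end{lem}
\begin{proof}
It suffices to verify the universal property in the homotopy category. Define $\delta\colon P\to P\bx V$ and $c\colon V\to L\bx P$ by $\delta\,i_n=i_n\bx e_n$ and $c\,e_n=(j_n\bx i_n)\eta_n$. With $\varepsilon$ as in Lemma \ref{lem:pairing}, we have
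\[
(\varepsilon\bx P)(P\bx c)\,\delta=\id_P,\tag{$*$}
\]
since on the $n$th summand this is a triangle identity for $\eta_n$ and $\varepsilon_n$.

Let maps $f_n\colon\Sigma^{-n}\one\bx T\to Y$ be given. As $\alpha_{\N,T}$ is an equivalence, there is a unique $g\colon V\bx T\to L\bx Y$ with $g(e_n\bx T)=(j_n\bx f_n)(\eta_n\bx T)$ for all $n$. Put
\[
f=(\varepsilon\bx Y)(P\bx g)(\delta\bx T)\colon P\bx T\to Y .
\]
The same triangle identity gives $f(i_n\bx T)=f_n$.

Suppose that $f'$ also restricts to the $f_n$. Then $(L\bx f')(c\bx T)$ has the property that characterizes $g$, and so equals $g$. Substituting it in the formula for $f$ and using $(*)$ gives $f=f'$.
\end{proof}

\begin{thm}\label{thm:stable}
Let $\cC$ be a presentable closed symmetric monoidal $\infty$-category. An admissible structure on $\Sp(\cC)$ is exact in each variable, and it is canonical if and only if $\alpha_{\N,R}$ is an equivalence. If $R$ lies in the thick subcategory generated by the image of $\Sigma^\infty_+$, then the space of admissible structures on $\Sp(\cC)$ is contractible.
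\end{thm}
\begin{proof}
Let $\cG$ consist of the objects $X$ such that $\alpha_{I,X}$ is an equivalence for every set $I$. It is a thick subcategory by Proposition \ref{prop:exact}, and it contains the image of $F$. So the last assertion follows from the criterion. The criterion is clearly necessary. Assuming that it holds, we show that $\cG=\Sp(\cC)$. By Lemma \ref{lem:basic}(ii) and exactness, $\bx$ then preserves all colimits.

Let $M=Fc$, and let $I$ be a set. Both $M$ and $V_I\bx M$ lie in the image of $F$, so Lemma \ref{lem:P} applies to both. It follows that the maps $e_i\bx i_n\bx M$ exhibit $V_I\bx P\bx M$ as the sum over $(i,n)$ of the objects $\Sigma^{-n}M$. It also follows that the maps $i_n\bx M$ exhibit $P\bx M$ as the sum over $n$ of these objects. Comparing the two shows that
\[
\textstyle\bigoplus_n\Sigma^{-n}M\simeq P\bx M\in\cG .
\]

Now let $X$ be any spectrum object, with terms $X_n\in\cC_*$. The formula $\Map(X,Y)\simeq\lim_n\Map(X_n,Y_n)$ says that $X\simeq\colim_n\Sigma^{-n}\Sigma^\infty X_n$. Hence $X$ is the cofiber of an endomorphism of $\bigoplus_n\Sigma^{-n}\Sigma^\infty X_n$. Each $\Sigma^\infty X_n$ is a retract of $FX_n$, and so of $M=F(\coprod_mX_m)$. The sum is therefore a retract of $\bigoplus_n\Sigma^{-n}M$, and $X\in\cG$.
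\end{proof}

\begin{eg}\label{eg:main}
The spectrum $\prod_\N\bS$ is the cofiber of a map between sums of copies of $\bS$. Indeed, the stable stems are finitely generated, so its homotopy is $\pi_*\bS\otimes\prod_\N\Z$. It is thus the Moore spectrum of the torsion-free group $\prod_\N\Z$, which has a free resolution of length one. Hence the condition on $R$ holds whenever the unit functor $\Sp\to\Sp(\cC)$ preserves this product. This gives the first two of the following classes.
\begin{enumerate}
\item Suppose that the unit functor $\cS\to\cC$ has a left adjoint. Tensoring this adjunction with $\Sp$ shows that $\Sp\to\Sp(\cC)$ preserves limits. This covers the cartesian structures on presheaf $\infty$-categories, on $\infty$-topoi locally of constant shape, and on $\mathcal C\mathrm{at}_\infty$.
\item Let $\cC$ be presheaves on a small symmetric monoidal $\infty$-category, with Day convolution, and suppose that each $\Map(x,\one)$ is a finite complex. The unit of $\Sp(\cC)$ is then objectwise a finite spectrum, and smashing with a finite spectrum preserves products. This covers graded spaces and filtered spaces.
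\item Let $\cC$ be the connective part of a right complete $t$-structure on $\Sp(\cC)$. The condition then says that $R$ is bounded below. This covers connective modules over a connective $\mathbb E_\infty$-ring, and connective genuine $G$-spectra for a finite group $G$.
\end{enumerate}
\end{eg}

\section{Actions on vector spaces}\label{sec:vect}

This section concerns ordinary categories. Let $k$ be a field and $\cV$ the category of non-negatively graded $k$-vector spaces. Let $\cF$ be the monoidal category of free abelian groups of countable rank. Here $V$ denotes the object $\Z[\N]$ of $\cF$, with basis $e_n$ and coordinate functionals $p_n$.

\begin{prop}\label{prop:vect}
Let $(A,M)\mapsto A\cdot M$ be an action of $\cF$ on $\cV$ that is additive in each variable. Then the map $\bigoplus_\N M\to V\cdot M$ with components $e_n\cdot M$ is an isomorphism for every $M$.
\end{prop}

The proof uses comodules over the coalgebra $V$, whose structure maps are $\Delta e_n=e_n\otimes e_n$ and $\epsilon e_n=1$. A \emph{comodule} is an object $X\in\cV$ with a coassociative and counital map $\delta\colon X\to V\cdot X$. Since $\cV$ is semisimple, all the functors $A\cdot-$ are exact. So the comodules form an abelian category, and the forgetful functor to $\cV$ is exact and creates colimits. The first lemma is a version of Maschke's averaging argument.

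\begin{lem}\label{lem:split}
Every monomorphism of comodules splits.
\end{lem}
\begin{proof}
Let $t\colon V\otimes V\to\Z$ be the pairing for which the $e_n$ are orthonormal. The maps $(t\otimes V)(V\otimes\Delta)$ and $(V\otimes t)(\Delta\otimes V)$ are equal; call this map $\mu$. For a comodule $Y$ put
\[
\nu=(t\cdot Y)(V\cdot\delta)\colon V\cdot Y\to Y .
\]
Then $\nu\delta=\id$, because $t\Delta=\epsilon$. Moreover $\delta\nu$ and $(V\cdot\nu)(\Delta\cdot Y)$ both equal $(\mu\cdot Y)(V\cdot\delta)$. So $\nu$ is a map of comodules out of the cofree comodule $V\cdot Y$. If $Y\subseteq X$ is a subcomodule and $f\colon X\to Y$ is a linear retraction, then $\nu(V\cdot f)\delta$ is a retraction of comodules.
\end{proof}

\begin{lem}\label{lem:ghost}
If $Z$ is a comodule with $(p_n\cdot Z)\delta=0$ for all $n$, then $Z=0$.
\end{lem}
\begin{proof}
Suppose that $z\in Z$ is homogeneous and nonzero. By Zorn's lemma there is a subcomodule maximal among those not containing $z$. Let $X$ be the quotient by it. Every nonzero subcomodule of $X$ contains the image of $z$, so $X$ is simple by Lemma \ref{lem:split}. It inherits the hypothesis from $Z$. Also, $\Hom(X,-)$ preserves direct sums of comodules. Indeed, a map from $X$ to a sum sends $z$ into a finite subsum, and the preimage of that subsum is then all of $X$.

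Next we let $\cF^\N$, with its termwise tensor product, act on comodules by cotensor products (compare \cite{Tak}). For $A=(A_n)$, the grading makes $|A|=\bigoplus A_n$ a left and a right $V$-comodule in $\cF$. For a comodule $Y$, let $A*Y$ be the equalizer of the two coactions
\[
|A|\cdot Y\rightrightarrows|A|\cdot V\cdot Y .
\]
It is a comodule through the left coaction on $|A|$, and it is additive in $A$. The map $\delta$ identifies $Y$ with $\one*Y$. The sequence
\[
0\to|A\otimes B|\to|A|\otimes|B|\to|A|\otimes V\otimes|B|,
\]
whose last map is the difference of the coactions, is split exact. Together with the exactness of $|A|\cdot-$, this identifies both $A*(B*Y)$ and $(A\otimes B)*Y$ with the subobject of $|A|\cdot|B|\cdot Y$ on which both pairs of adjacent coactions agree. So $*$ is an action. An endomorphism of $\one\in\cF^\N$ is a sequence of integers, that is, a functional $\chi\colon V\to\Z$, and it acts on $Y$ by $(\chi\cdot Y)\delta$.

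Let $\Phi\in\cF^\N$ have $\Phi_n=\Z^{\{0,\dots,n\}}$. This object is self-dual, so $\Phi*-$ is adjoint to itself and preserves direct sums. Therefore
\[
\Hom(\Phi*X,-)\cong\Hom(X,\Phi*-)
\]
preserves direct sums.

For $j\in\N$, let $\iota_j\colon\one\to\Phi$ and $q_j\colon\Phi\to\one$ be the $j$th coordinate maps in the terms with $n\ge j$, and zero in the others. Then $q_i\iota_j=0$ for $i\ne j$. The endomorphism $q_j\iota_j$ is the functional $\epsilon-\sum_{n<j}p_n$, which acts on $X$ as the identity. So the $\iota_j$ define a monomorphism $\bigoplus_\N X\to\Phi*X$. By Lemma \ref{lem:split} it has a retraction. This retraction must factor through a finite subsum, which is impossible since $X\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vect}]
The map is injective, as one sees by composing with the maps $p_n\cdot M$. It is a map of comodules if $V\cdot M$ is cofree and the coaction on the $n$th summand of the source is given by $e_n$. The $n$th component of the coaction on $V\cdot M$ is $(e_np_n)\cdot M$, which lands in the image. So the cokernel vanishes by Lemma \ref{lem:ghost}.
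\end{proof}

\section{Commutative groups in spaces}\label{sec:groups}

In this section $\bx$ is an admissible structure on $\Grp(\cS)\simeq\Sp_{\ge0}$. We show in turn that it preserves finite sums, countable sums, suspensions and arbitrary sums.

\begin{lem}\label{lem:additive}
The functor $\bx$ is additive in each variable.
\end{lem}
\begin{proof}
Let $W=\one\oplus\one$, and put $\eta=\sum_ie_i\bx e_i$ and $\varepsilon=\sum_ip_i\bx p_i$. Then $\varepsilon(e_i\bx e_l)$ is the identity if $i=l$ and is zero otherwise. Using only that composition is additive, we find
\[
(W\bx\varepsilon)(\eta\bx W)\,e_l=(W\bx\varepsilon)(W\bx W\bx e_l)\,\eta=\textstyle\sum_ie_i\,\varepsilon(e_i\bx e_l)=e_l .
\]
The other triangle identity follows in the same way. So $W$ is dualizable, and $W\bx-$ preserves colimits. Now apply Lemma \ref{lem:basic}(i) and (ii) with $I=\{1,2\}$.
\end{proof}

\begin{lem}\label{lem:homology}
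Let $I$ be a set. Suppose that $\alpha_{I,G}$ is an equivalence for $G=\Sigma^mHk$, for all $m\ge0$ and all prime fields $k$. Then $\bx$ preserves $I$-indexed sums in each variable.
\end{lem}
\begin{proof}
By Lemma \ref{lem:basic}(ii) and connectivity, it suffices to show that each $\alpha=\alpha_{I,X}$ is an isomorphism on homology with coefficients in every prime field $k$. It is injective, as the maps $p_i\bx X$ show. For surjectivity we must show that a map $r\colon V_I\bx X\to G=\Sigma^mHk$ with $r\alpha=0$ is zero.

Define $\Delta\colon V_I\to V_I\bx V_I$ by $\Delta e_i=e_i\bx e_i$, and put
\[
r'=(V_I\bx r)(\Delta\bx X)\colon V_I\bx X\to V_I\bx G\simeq\textstyle\bigoplus_IG .
\]
The $i$th component of $r'$ is $r\circ(e_ip_i\bx X)=0$. The map $\bigoplus_IG\to\prod_IG$ has a retraction, so $r'=0$. Finally, $r$ is the composite of $r'$ with the fold map.
\end{proof}

\begin{prop}\label{prop:countable}
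The functor $\bx$ preserves countable sums in each variable.
\end{prop}
\begin{proof}
Consider the full subcategory of the homotopy category spanned by the $V_I$ with $I$ countable. By Lemmas \ref{lem:basic}(i) and \ref{lem:additive}, the functor $\pi_0$ is a monoidal equivalence from it to $\cF$.

Let $k$ be a prime field. Connective $Hk$-modules are the finite-product-preserving functors from the opposite of the category of finite-dimensional $k$-vector spaces to $\cS$ \cite[Proposition 5.5.8.22]{HTT}. Since the source is additive, we may replace the target by $\Sp_{\ge0}$ \cite[Corollary 2.10]{GGN}. The functors $A\bx-$ preserve finite products, so they act on connective $Hk$-modules by postcomposition. This action is compatible with the forgetful functor, which is conservative and preserves sums.

Passing to homotopy categories gives an action of $\cF$ on $\cV$ that is additive in each variable. By Proposition \ref{prop:vect}, the map $\alpha_{\N,G}$ is an equivalence for every connective $Hk$-module $G$. Now apply Lemma \ref{lem:homology}.
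\end{proof}

\begin{prop}\label{prop:susp}
The map $\sigma_A\colon\Sigma A\to E\bx A$ is an equivalence for every connective spectrum $A$.
\end{prop}
\begin{proof}
Regard $\sigma$ as a transformation between reduced functors $\Sp_{\ge0}\to\Sp$. Call $A$ \emph{split} if $\sigma_A$ has a retraction. By Proposition \ref{prop:countable}, countable sums of split objects are split.

\emph{Step 1: finite-dimensional connective CW spectra are split.} For such an $A$ and large $n$, Freudenthal's theorem shows that $\Sigma^nA$ is the suspension spectrum of a pointed space. So $\sigma_{\Sigma^nA}$ is an equivalence by Lemma \ref{lem:basic}(i). The map $GA\to\Omega^nG\Sigma^nA$ is natural in the reduced functor $G$, and it is an equivalence for $G=\Sigma$. Hence
\[
E\bx A\to\Omega^n(E\bx\Sigma^nA)\simeq\Sigma A
\]
is a retraction of $\sigma_A$.

Every connective spectrum $K$ is the colimit of its skeleta. Taking $B$ to be the sum of the skeleta, we obtain a cofiber sequence
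\[
B\to B\to K\to\Sigma B\to\Sigma B\tag{$**$}
\]
in which $B$ and $\Sigma B$ are split.

\emph{Step 2: if $\sigma_K=0$, then $K\simeq0$.} For a map $f\colon K\to Y$ we have $\sigma_Y\circ\Sigma f=(E\bx f)\sigma_K=0$. So $f=0$ whenever $Y$ is split. In $(**)$ the map $K\to\Sigma B$ therefore vanishes, and $K$ is a retract of $B$. The section $K\to B$ vanishes as well.

\emph{Step 3: if $A$ is split, then $\sigma_A$ is an equivalence.} The interchange rule gives $(a\bx E)a=-(E\bx a)a$. Precomposition with $a$ is bijective, so $a\bx E=-E\bx a$. Let $q\colon E\bx A\to K$ be the cofiber of $\sigma_A$. Then $q$ has a section, and $q(a\bx A)=0$. We compute
\[
(a\bx K)\,q=(E\bx q)(a\bx E\bx A)=-(E\bx q)(E\bx a\bx A)=-E\bx\big(q(a\bx A)\big)=0 .
\]
Thus $\sigma_K=0$, and $K\simeq0$ by Step 2.

\emph{Step 4: every $K$ is split.} By Step 3, the map $\sigma_{\Sigma B}$ for the sequence $(**)$ is an equivalence. The natural map $GK\to\fib(G\Sigma B\to G\Sigma B)$ is an equivalence for $G=\Sigma$. As in Step 1, it yields a retraction of $\sigma_K$. A second application of Step 3 finishes the proof.
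\end{proof}

\begin{thm}\label{thm:groups}
The space of admissible structures on $\Grp(\cS)$ is contractible.
\end{thm}
\begin{proof}
By Propositions \ref{prop:countable} and \ref{prop:susp} and Lemma \ref{lem:basic}(iii), an admissible structure preserves countable colimits in each variable. For any set $I$, the objects $X$ for which $\alpha_{I,X}$ is an equivalence are therefore closed under countable colimits. They include $\bS$. For a prime field $k$, the spectrum $\Sigma^mHk$ has a CW structure with countably many cells, so they include it too. By Lemma \ref{lem:homology}, the tensor product preserves all sums. Hence it is closed.
\end{proof}

\begin{cor}
Give $\Mon(\cS)$ its canonical tensor product. There is a contractible space of pairs consisting of a symmetric monoidal structure on $\Grp(\cS)$ and a symmetric monoidal structure on the group completion functor.
\end{cor}
\begin{proof}
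Such a pair determines an admissible structure, which is closed. Now apply \cite[Proposition 3.9]{GGN} to the $\infty$-category $\Mon(\cS)$.
\end{proof}

\section{Non-closed structures on pointed objects, monoids and groups}\label{sec:unstable}

The examples of this section share one pattern. Each object $A$ has a natural part $A^\circ\to A$ that vanishes on free objects, and we divide $A\otimes B$ by $A^\circ\otimes B^\circ$. The following lemma provides the coherences. Quotients denote cofibers.

\begin{lem}\label{lem:arrow}
Let $\cD$ be a pointed presentable closed symmetric monoidal $\infty$-category. Then $\Fun(\Delta^1,\cD)$ has a symmetric monoidal structure in which the product of $A_1\to A_0$ and $B_1\to B_0$ is
\[
\big(A_1\otimes(B_0/B_1)\big)\sqcup\big((A_0/A_1)\otimes B_1\big)\longrightarrow(A_0\otimes B_0)/(A_1\otimes B_1).
\]
The cofiber of this arrow is $(A_0/A_1)\otimes(B_0/B_1)$. The functor $A\mapsto(0\to A)$ is symmetric monoidal.
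\end{lem}
\begin{proof}
Give $\Fun(\N^\op,\cD)$ the Day convolution for addition on $\N$. The objects with $X_n=0$ for $n\ge2$ form a copy of $\Fun(\Delta^1,\cD)$. This subcategory is reflective, with reflection $X\mapsto(X_1/X_2\to X_0/X_2)$.

Let $Y$ lie in the subcategory. Maps from $T\in\cD$ to the $n$th term of the internal mapping object $Y^X$ are maps to $Y$ from the $n$-fold shift of $T\otimes X$. For $n\ge2$ this shift is constant in degrees $0,1,2$, so its reflection is zero. Hence $Y^X$ lies in the subcategory, and the localization is symmetric monoidal \cite[Proposition 2.2.1.9]{HA}.

The convolution of two arrows has the following terms in degrees $0,1,2$:
\[
A_0\otimes B_0,\qquad(A_1\otimes B_0)\sqcup_{A_1\otimes B_1}(A_0\otimes B_1),\qquad A_1\otimes B_1 .
\]
This gives the formulas. The inclusion of $\cD$ in degree $0$ is symmetric monoidal.
\end{proof}

\begin{thm}\label{thm:unstable}
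Each of $\cS_*$, $\Mon(\cS)$ and $\Grp(\Set)$ has an admissible structure that is not closed.
\end{thm}
\begin{proof}
Let $\cD$ be one of the three, with its canonical product $\otimes$. Let $A^\circ\to A$ be, respectively, the component of the base point, the submonoid of invertible elements, or the torsion subgroup. Each is a coreflection onto a full subcategory. So the arrows $A^\circ\to A$ span a full subcategory of $\Fun(\Delta^1,\cD)$ that is equivalent to $\cD$. It contains $0\to Fc$ for every $c$.

We check below that this subcategory is closed under the product of Lemma \ref{lem:arrow}. We then obtain an admissible structure with
\[
A\bx B=(A\otimes B)/(A^\circ\otimes B^\circ).
\]
It is not canonical, and hence not closed, since $A\bx A\simeq0$ for $A=S^1$, $\bS$ and $\Z/2$ respectively.

\emph{Pointed spaces.} Write $A=A^\circ\vee A'_+$ and $B=B^\circ\vee B'_+$. The product arrow is the inclusion of the connected space $(A^\circ\wedge B'_+)\vee(A'_+\wedge B^\circ)$ into its wedge with $(A'\times B')_+$. This has the required form.

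\emph{Abelian groups.} The inclusions of the torsion subgroups have flat cokernels, so the product arrow is injective. Its source is torsion and its cokernel is torsion-free.

\emph{Commutative monoids.} Call $M$ \emph{reduced} if $M^\circ$ is contractible. Let $G\to M$ be a map with $G$ grouplike. Its cofiber is the space of homotopy orbits, so $(M/G)^\circ$ is the cofiber of the map of connective spectra $G\to M^\circ$. Thus $G\to M$ is a coreflection if and only if $M/G$ is reduced. Tensoring a group with a monoid gives a group, because it preserves invertibility of the shear map. So it remains to show that $M\otimes N$ is reduced when $M$ and $N$ are.

A reduced monoid is obtained from a nonunital one by adjoining a unit. Resolve the nonunital monoid by free ones. This writes $M$ as the realization of a simplicial monoid with terms $FX_n$, whose structure maps send nonzero components to nonzero components. Do the same for $N$, with terms $FY_n$. Then $M\otimes N$ is the realization of the monoids $F(X_n\times Y_n)$. Their structure maps again preserve nonzero components, as one checks on generators of $\pi_0$. Realizations are computed on underlying spaces. So $M\otimes N$ is the disjoint union of a point and a subspace that is stable under adding arbitrary elements. It is therefore reduced.
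\end{proof}

\section{A non-closed structure on spectrum objects}\label{sec:counter}

We now show that the hypothesis on $R$ in Theorem \ref{thm:stable} cannot be removed. The first step is a tensor product that behaves well on connective sums of the unit, but preserves products instead of sums. For a presentable stable $\infty$-category $\cA$ with a unit object $\one$, let $u\colon\Sp\to\cA$ be the colimit-preserving functor with $u(\bS)=\one$.

\begin{prop}\label{prop:A}
There is a presentable stable $\infty$-category $\cA$, with a symmetric monoidal structure $\bx$ and an accessible $t$-structure, that has the following properties.
\begin{enumerate}
\item It is a reflective stable full subcategory of a presentable stable closed symmetric monoidal $\infty$-category $\cB$, and $\bx$ is the restriction of the monoidal structure of $\cB$.
\item The product $\bx$ preserves countable limits in each variable.
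\item The subcategory $\cA_{\ge0}$ is closed under countable products, and $\cA_{\le0}$ is closed under countable sums. Moreover $\bigcap_n\cA_{\ge n}=0=\bigcap_n\cA_{\le n}$.
\item On connective spectra, the functor $(X,X')\mapsto u(X)\bx u(X')$ preserves colimits in each variable.
\item The product $\bx$ does not preserve countable sums.
\end{enumerate}
\end{prop}
\begin{proof}
Let $k=\mathbb F_p$. Let $\cE$ be the $\infty$-category of additive functors from $k$-vector spaces of countable dimension to $\Sp$. It is modelled on solid $k$-modules \cite{CS}, but we use no results about those. Limits, colimits and the $t$-structure of $\cE$ are pointwise. Day convolution makes $\cE$ closed symmetric monoidal, in such a way that $U\mapsto y(U)=H\Hom(U,-)$ is symmetric monoidal \cite[Proposition 4.8.1.10]{HA}. The unit is $\one=y(k)$, and $y(k[I])\simeq\prod_I\one$ for countable $I$.

Choose a small stable full subcategory $\cE_0\subseteq\cE$ that contains $\one$ and is closed under countable limits, countable colimits, truncations and tensor products. Put $\cA_0=\cE_0^\op$, with the opposite $t$-structure, and write $\bx$ for its tensor product. Define
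\[
\cA=\Ind_{\omega_1}(\cA_0)\ \subseteq\ \cB=\Ind(\cA_0).
\]
The product extends to a closed structure on $\cB$ \cite[Corollary 4.8.1.14]{HA}. The $\infty$-category $\cA$ is presentable and stable. It is closed in $\cB$ under limits and $\omega_1$-filtered colimits, and its objects are the $\omega_1$-filtered colimits of objects of $\cA_0$. This proves (i). The inclusion $\cA_0\subseteq\cA$ preserves countable limits and colimits. Extending the truncation functors along $\omega_1$-filtered colimits gives an accessible $t$-structure on $\cA$.

Properties (ii) and (iii) hold in $\cA_0$, because the tensor product of $\cE$ preserves colimits, and sums and products in $\cE$ are $t$-exact. They pass to $\cA$ as follows. Write $A_n=\colim_{i\in I_n}A_{n,i}$ with $I_n$ $\omega_1$-filtered and $A_{n,i}\in\cA_0$. Then
\[
\textstyle\prod_nA_n\simeq\colim_{(i_n)}\prod_nA_{n,i_n},\qquad\bigoplus_nA_n\simeq\colim_{(i_n)}\bigoplus_nA_{n,i_n},
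\]
where both colimits are over $\prod_nI_n$, which is again $\omega_1$-filtered. Also, $\omega_1$-filtered colimits commute with $\bx$ and with countable limits. This gives (ii) and the first half of (iii). It also shows that the identities $\lim_n\tau_{\ge n}A\simeq0$ and $\colim_n\tau_{\ge-n}A\simeq A$ extend from $\cA_0$ to $\cA$, which gives the second half.

For (iv), note that the endomorphism ring of $\one$ is $Hk$. So $u$ factors through $Hk$-modules, and for connective $X$ the object $u(X)$ is a sum of objects $\Sigma^n\one$ with $n\ge0$. Since $\bx$ is exact, it is enough to show that
\[
\textstyle\bigoplus_{i,j}\Sigma^{n_i}\one\bx\Sigma^{m_j}\one\longrightarrow\big(\bigoplus_i\Sigma^{n_i}\one\big)\bx\big(\bigoplus_j\Sigma^{m_j}\one\big)
\]
is an equivalence for all families of non-negative integers $n_i$ and $m_j$. By passing to $\omega_1$-filtered colimits we may take the families countable, and then compute in $\cE$. Let $U_n$ have basis $\{i:n_i=n\}$, and let $U'_m$ have basis $\{j:m_j=m\}$. The first factor becomes
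\[
\textstyle\prod_n\Sigma^{-n}y(U_n)\simeq\bigoplus_n\Sigma^{-n}y(U_n),
\]
and the second is similar. The map in question becomes the canonical map from the sum to the product of the objects $\Sigma^{-n-m}y(U_n\otimes U'_m)$. This is an equivalence, since only finitely many of them lie in each degree.

For (v), compute in $\cE$ that
\[
\textstyle\big(\prod_{n\ge0}\Sigma^n\one\big)\otimes\big(\prod_{m\ge0}\Sigma^{-m}\one\big)\simeq\bigoplus_{n,m}\Sigma^{n-m}\one .
\]
Consider the map from this to $\prod_{n,m}\Sigma^{n-m}\one$. Evaluating at $k$ and taking $\pi_0$ gives $\bigoplus_\N k\to\prod_\N k$, which is not surjective.
\end{proof}

This is not yet a counterexample, because the objects on which $\bx$ behaves well need not generate $\cA$. We add generators by passing to towers.

\begin{thm}\label{thm:counter}
There is a presentable closed symmetric monoidal $\infty$-category $\cC$ such that $\Sp(\cC)$ has an admissible structure that is not closed.
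\end{thm}
\begin{proof}
Let $\cA\subseteq\cB$ be as in Proposition \ref{prop:A}. Let $\cT\subseteq\cB'$ be the $\infty$-categories of towers $Q_1\leftarrow Q_2\leftarrow\cdots$ in $\cA$ and in $\cB$, with levelwise tensor products. For a tower $Q$ we put $Q_0=0$. By property (ii), the lax symmetric monoidal functor $\lim\colon\cT\to\cA$ is symmetric monoidal.

\emph{Step 1: an oplax functor.} For a commutative algebra $\cR$ in $\Prl$ and an $\cR$-module $\cM$, let $\cR\ltimes\cM$ be the trivial square-zero extension. It is obtained from the graded algebra $\mathrm{Sym}_\cR(\cM)$ by discarding the weights $\ge2$, and it is functorial in the pair $(\cR,\cM)$. Like any presentable stable $\infty$-category, $\cT$ is an $\Sp$-module. So $\Sp\ltimes\cT$ is the $\infty$-category $\Sp\times\cT$, with the \emph{closed} product
\[
(X,Q)\otimes(X',Q')=\big(X\otimes X',\ (X\otimes Q')\oplus(X'\otimes Q)\big).
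\]
Consider the composite
\[
\cT\subseteq\cB'\longrightarrow\cB'\ltimes\cB'\longrightarrow\Sp\ltimes\cB'\longrightarrow\Sp\ltimes\cT .
\]
The first arrow is the diagonal. It is the right adjoint of the direct sum functor on $\N$-graded objects, followed by truncation to weights $\le1$. The second arrow is right adjoint to the symmetric monoidal functor induced by $\Sp\to\cB'$. The third is induced by the reflection $\cB'\to\cT$, which is a map of $\Sp$-modules. All of these functors are lax symmetric monoidal.

The composite sends $Q$ to $(\map(\one,Q),Q)$, so its left adjoint is $(X,Q)\mapsto\const u(X)\oplus Q$. The left adjoint of a lax symmetric monoidal functor is canonically oplax symmetric monoidal \cite{HHLN}. Composing with $\lim$, we obtain an oplax symmetric monoidal functor
\[
\psi\colon\Sp\ltimes\cT\to\cA,\qquad\psi(X,Q)=u(X)\oplus\lim Q .
\]
Its counit is the identity of $\one$. Its structure map $u(X\otimes X')\to u(X)\bx u(X')$ is therefore an equivalence for $X=X'=\bS$. By property (iv), it is an equivalence for all connective $X$ and $X'$.

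\emph{Step 2: a symmetric monoidal $\infty$-category $\cD$.} Let $\cD$ be the comma $\infty$-category of triples $(x,A,\psi x\to A)$, where $x=(X,Q)\in\Sp\ltimes\cT$ and $A\in\cA$. It is symmetric monoidal under
\[
(x,A)\bx(x',A')=\big(x\otimes x',\ A\bx A',\ \psi(x\otimes x')\to\psi x\bx\psi x'\to A\bx A'\big),
\]
and both projections are symmetric monoidal. This is the usual gluing construction, applied to the lax functor $\psi^\op$. Explicitly, pull back the target functor of $\Fun(\Delta^1,\cA^\op)$ along $\psi^\op$ in $\infty$-operads. The displayed objects corepresent the multimorphisms of the pullback. They do so associatively, because the two projections are jointly conservative.

\emph{Step 3: the underlying $\infty$-category.} Triples $(Q,A,\lim Q\to A)$ are equivalent to towers $Z_0\leftarrow Z_1\leftarrow\cdots$ in $\cA$, by the mutually inverse constructions
\[
Z_n=A\sqcup_{\lim Q}Q_n\qquad\text{and}\qquad Q_n=\fib(Z_n\to Z_0),\quad A=\lim Z .
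\]
So $\cD$ is the $\infty$-category of triples $(X,Z,\const u(X)\to Z)$. It is presentable and stable, and colimits are computed on $X$ and the $Z_n$. In particular, the projection $\cD\to\Sp\ltimes\cT$ preserves colimits.

The objects with $X=0$ and $Q=0$ are the constant towers. They form a copy of $\cA$ that is closed under colimits, and on which $\bx$ is the product of $\cA$. By property (v), the product on $\cD$ is not closed.

\emph{Step 4: the $\infty$-category $\cC$.} Let $\cC\subseteq\cD$ consist of the objects for which $X$ is connective and
\[
W_n=\cofib\big(u(X)\to Z_n\big)\in\cA_{\ge n}\qquad\text{for all }n\ge0 .
\]
This subcategory is accessible and is closed under colimits and extensions. Hence it is presentable, and it is the connective part of a $t$-structure \cite[Proposition 1.4.4.11]{HA}.

Call a tower $W$ \emph{small} if $W_n\in\cA_{\ge n}$ for all $n\ge 0$. A small tower has limit zero, by property (iii). Using $\cofib(A\to Z_n)\simeq\cofib(\lim Q\to Q_n)$, we see that an object lies in $\cC$ if and only if the following three conditions hold:
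\begin{itemize}
\item $X$ is connective;
\item $u(X)\to A$ is an equivalence;
\item $Q_n\simeq\fib(W_n\to W_0)$, as a tower, for some small tower $W$.
\end{itemize}
The unit satisfies these conditions, and they are preserved by $\bx$. For the second condition this is the end of Step 1. For the third, small towers are closed under sums and under tensoring with connective spectra. So $\cC$ is a symmetric monoidal subcategory of $\cD$.

The projection $\cC\to\Sp\ltimes\cT$ is symmetric monoidal and preserves colimits. It is conservative by the second condition. Since its target is closed, so is $\cC$.

\emph{Step 5: $\cD$ is the stabilization of $\cC$.} For $G\in\cA$, let $G(n)$ be the object with $X=0$ and with $Z_m=G$ for $m\le n$ and $Z_m=0$ for $m>n$. Every object of $\cC$ is an extension of a small tower by an object $(X,\const u(X))$ with $X$ connective. A small tower $W$ has an exhaustive filtration whose quotients are $W_0(0)$ and the cofibers $W_n(n)/W_n(n-1)$ for $n\ge1$. So $\cC$ is generated under colimits and extensions by the unit and the objects $G(n)$ with $G\in\cA_{\ge n}$.

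These generators corepresent $\Omega^\infty X$ and $\Map(G,Z_n)$. Hence
\[
\cD_{\le0}=\{(X,Z):X\in\Sp_{\le0}\text{ and }Z_n\in\cA_{\le n}\text{ for all }n\}.
\]
By property (iii), this subcategory is closed under countable sums, and $\bigcap_n\cD_{\le n}=0$. These two conditions imply that the $t$-structure is right complete, by the dual of \cite[Proposition 1.2.1.19]{HA}. Thus $\cD\simeq\Sp(\cC)$, and the inclusion $\cC\subseteq\cD$ is the free functor. The inclusion is symmetric monoidal by Step 4, so $\bx$ is admissible. It is not closed by Step 3.
\end{proof}

\begin{rmk}
In this example $\cC$ is the connective part of a right complete $t$-structure. By Example \ref{eg:main}(iii), the product $\prod_\N\one$ cannot be bounded below. So the boundedness assumption in that example cannot be dropped either.
\end{rmk}

\end{document}
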